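# Dark Energy in Nonlocal Gravity beyond the Local Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relativistic cosmology of nonlocal gravity (NLG) has so far been studied through its local limit, in which a free susceptibility function replaces the causal kernel. Here we treat the full nonlinear and nonlocal theory. We reduce its field equations exactly for flat, open and closed universes and obtain de Sitter and Einstein static solutions. For a class of exponentially decaying kernels, we prove the existence and uniqueness of a flat big-bang solution, whose susceptibility is determined by the kernel. If the kernel is nonpositive with integral greater than $-1$, this solution expands forever. It tends to de Sitter spacetime for small $\Lambda>0$ and has the Friedmann expansion exponent at late times for $\Lambda=0$. Contrary to earlier conclusions, neither spatial curvature nor a cosmological constant is excluded, in NLG or in its local limit. We also bound the dynamic dark energy that a kernel of given range can produce.

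PACS numbers: 04.20.Cv, 04.50.Kd, 98.80.Jk
Keywords: Gravitation, Cosmology

---

The anisotropies of the cosmic microwave background are well described by a universe dominated by cold dark matter and a cosmological constant $\Lambda$ [1]. Recent measurements of baryon acoustic oscillations, on the other hand, hint that dark energy evolves [2]. Both dark components are inferred from gravitational phenomena, so it is important to establish what a proposed extension of general relativity (GR) predicts about them.

Nonlocal gravity (NLG), due to Hehl and Mashhoon [3, 4], gives the gravitational field a memory by means of a constitutive relation modeled on the electrodynamics of media. In the Newtonian regime this memory imitates dark matter [5]. The nonlinear regime has been much harder to explore [6]. Puetzfeld, Obukhov and Hehl [7] simplified the constitutive relation, and Mashhoon [8] adopted their version and concluded that de Sitter spacetime does not solve it. To our knowledge, no exact solution other than Minkowski spacetime has been reported.

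Cosmological work has therefore relied on the local limit, where the kernel is a delta function multiplied by a susceptibility $S$ [9]. Tabatabaei, Banihashemi, Baghram and Mashhoon [10] showed that the flat model has no vacuum de Sitter solution if $dS/dt\neq0$. They also concluded that space must be flat, that a de Sitter phase is never approached, and that dynamic dark energy must replace $\Lambda$. The local limit has since been applied to anisotropic models [11], perturbations [12] and other spacetimes [13]. Most recently, Hemmatian et al. [14] fitted the acoustic oscillation data with a dip of about $2.5\%$ in $1+S$. In these cosmological models, $S(t)$ is a free function.

The purpose of this essay is to dispense with the local limit. We first derive the exact cosmological equations of NLG and use them to determine which conclusions of Ref. [10] hold. We then solve the nonlocal equations, keeping the dependence of the kernel on the unknown metric.

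We follow the conventions of Ref. [10]: the signature is $+2$, $c=1$, $\kappa=8\pi G$, and hatted indices refer to the preferred orthonormal tetrad $e^\mu{}_{\hat\alpha}$. The torsion and contorsion tensors are

$$
C_{\mu\nu}{}^{\hat\alpha}=\partial_\mu e_\nu{}^{\hat\alpha}-\partial_\nu e_\mu{}^{\hat\alpha},\qquad
K_{\mu\nu\rho}=\tfrac12\,(C_{\mu\rho\nu}+C_{\nu\rho\mu}-C_{\mu\nu\rho}). \tag{1}
$$

Let $C_\mu=C^\alpha{}_{\mu\alpha}$ and $\check C_\mu=\frac16C^{\alpha\beta\gamma}E_{\alpha\beta\gamma\mu}$, where $E$ is the Levi-Civita tensor. With a constant $\check p\ne0$, one defines

$$
\mathfrak C_{\mu\nu\rho}=C_\mu g_{\nu\rho}-C_\nu g_{\mu\rho}+K_{\rho\mu\nu},\qquad
X_{\mu\nu\rho}=\mathfrak C_{\mu\nu\rho}+\check p\,(\check C_\mu g_{\nu\rho}-\check C_\nu g_{\mu\rho}). \tag{2}
$$

The constitutive relation of NLG is [7, 8]

$$
W_{\hat\mu\hat\nu\hat\rho}(x)=\mathfrak C_{\hat\mu\hat\nu\hat\rho}(x)+\int\mathcal K(x,x')\,X_{\hat\mu\hat\nu\hat\rho}(x')\sqrt{-g(x')}\,d^4x', \tag{3}
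$$

and the sixteen field equations are

$$
\frac{1}{\sqrt{-g}}\,\partial_\nu\!\left(\sqrt{-g}\,W^{\mu\nu}{}_{\hat\alpha}\right)+\Lambda e^\mu{}_{\hat\alpha}
=\kappa T_{\hat\alpha}{}^\mu+C_{\hat\alpha\rho\sigma}W^{\mu\rho\sigma}-\tfrac14e^\mu{}_{\hat\alpha}\,C_{\rho\sigma\delta}W^{\rho\sigma\delta}. \tag{4}
$$

Let ${}^0\nabla$ be the Levi-Civita derivative. Since ${}^0\nabla_\nu e^\beta{}_{\hat\alpha}=K_{\nu\gamma}{}^\beta e^\gamma{}_{\hat\alpha}$ and $K_{\nu\alpha\beta}-C_{\alpha\nu\beta}=K_{\alpha\nu\beta}$, Equation (4) can be written as

$$
{}^0\nabla^\nu W_{\mu\nu\alpha}+K_\alpha{}^{\nu\beta}W_{\mu\nu\beta}+\tfrac14g_{\mu\alpha}\,C_{\rho\sigma\delta}W^{\rho\sigma\delta}=\kappa T_{\mu\alpha}-\Lambda g_{\mu\alpha}. \tag{5}
$$

Consider now a Friedmann–Lemaître–Robertson–Walker metric with scale factor $a(t)$, Hubble rate $H=\dot a/a$ and curvature index $k$. In a tetrad theory, the teleparallel connection should share the symmetry of the metric. Hohmann [15] has classified such geometries. The real ones consist of one flat geometry, a vector branch with $k=-1$ and an axial branch with $k=+1$. They are represented by the coframes

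$$
\begin{aligned}
k=0:&\quad e^{\hat0}=dt,\quad e^{\hat i}=a\,dx^i, && v=H, && \alpha=0,\\
k=-1:&\quad e^{\hat\mu}=n^{\hat\mu}dt\pm a\,dn^{\hat\mu}, && v=H\mp1/a, && \alpha=0,\\
k=+1:&\quad e^{\hat0}=dt,\quad e^{\hat i}=a\,\omega^i, && v=H, && \alpha=\pm1/a.
\end{aligned} \tag{6}
$$

Here, $n^{\hat\mu}$ ranges over the unit hyperboloid $n^{\hat\mu}n_{\hat\mu}=-1$, and the $\omega^i$ are left- or right-invariant forms on the unit three-sphere, with $d\omega^i=\pm\epsilon_{ijl}\,\omega^j\wedge\omega^l$. Let $U^\mu$ be the comoving velocity, $\Pi_{\mu\nu}=g_{\mu\nu}+U_\mu U_\nu$, and $\epsilon_{\mu\nu\rho}$ the spatial volume form. Exterior differentiation of the coframes gives

$$
C_{\mu\nu\rho}=v\,V_{\mu\nu\rho}+2\alpha\,\epsilon_{\mu\nu\rho},\qquad V_{\mu\nu\rho}:=U_\nu g_{\mu\rho}-U_\mu g_{\nu\rho}, \tag{7}
$$

with $v$ and $\alpha$ as listed. Thus $C_\mu=3vU_\mu$ and $\check C_\mu=2\alpha U_\mu$, where the opposite orientation convention would only reverse the sign of $\check p$. It follows that

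$$
K_{\mu\nu\rho}=vV_{\nu\rho\mu}-\alpha\epsilon_{\mu\nu\rho},\qquad
\mathfrak C=-2vV-\alpha\epsilon,\qquad X=-2(v+\check p\alpha)V-\alpha\epsilon. \tag{8}
$$

For the moment we assume only that the integrals converge and that the kernel is homogeneous and isotropic. That is, it depends on $t$, $t'$ and the comoving distance $D$ between the two events. In the flat and closed frames, the tetrad components of $V$ and $\epsilon$ are constants and can be taken outside the integral (3). In the open frame, the components of $V$ are linear in $U^{\hat\mu}=n^{\hat\mu}$, and the mean of $n^{\hat\mu}(x')$ over a sphere of radius $D$ about $x$ is $n^{\hat\mu}(x)\cosh D$. In all three cases, therefore, $W=-2yV-\beta\epsilon$, where

$$
\begin{aligned}
y(t)&=v+\int\mathcal K\,c_k\,[v(t')+\check p\,\alpha(t')]\sqrt{-g(x')}\,d^4x',\\
\beta(t)&=\alpha+\int\mathcal K\,\alpha(t')\sqrt{-g(x')}\,d^4x',
\end{aligned} \tag{9}
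$$

with $c_{-1}=\cosh D$ and $c_0=c_{+1}=1$.

To evaluate Equation (5), we use ${}^0\nabla_\mu U_\nu=H\Pi_{\mu\nu}$ and note that $\beta\epsilon$ is divergence free, being dual to the closed form $\beta\,dt$. The three terms are

$$
\begin{aligned}
{}^0\nabla^\nu W_{\mu\nu\alpha}&=6Hy\,U_\mu U_\alpha-(2\dot y+4Hy)\,\Pi_{\mu\alpha},\\
K_\alpha{}^{\nu\beta}W_{\mu\nu\beta}&=-2(vy-\alpha\beta)\,\Pi_{\mu\alpha},\\
\tfrac14g_{\mu\alpha}C_{\rho\sigma\delta}W^{\rho\sigma\delta}&=3(vy-\alpha\beta)\,g_{\mu\alpha}.
\end{aligned} \tag{10}
$$

The six antisymmetric equations hold identically, as they are known to do in local teleparallel theories with this symmetry [16]. We have thus obtained our first result.

*For a comoving fluid of density $\rho$ and pressure $P$, the sixteen field equations of NLG are equivalent to*

$$
3(2H-v)\,y+3\alpha\beta=\Lambda+\kappa\rho, \tag{11}
$$

$$
2\dot y+(4H-v)\,y+\alpha\beta=\Lambda-\kappa P. \tag{12}
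$$

For $\mathcal K=0$, these are the Friedmann equations of GR for each value of $k$.

Let us first examine the local limit, where $y=(1+S)v+\check pS\alpha$ and $\beta=(1+S)\alpha$. Equations (11) and (12) become

$$
3(1+S)\left(H^2+\frac k{a^2}\right)+3\check pS\alpha H=\Lambda+\kappa\rho, \tag{13}
$$

$$
(1+S)\left(2\dot H+3H^2+\frac k{a^2}\right)+2\dot Sv+\check p\alpha\,(2\dot S+SH)=\Lambda-\kappa P. \tag{14}
$$

For $k=0$, we recover Equations (19) and (20) of Ref. [10]. For any $k$, a smooth equation of state turns this system into a second-order equation for $a$ with leading coefficient $2(1+S)/a$. Hence *open and closed models exist for every smooth $S(t)>-1$.* The restriction to flat space in Refs. [9, 10, 14] disappears once the frames (6) are admitted. The importance of this choice of frame is familiar from $f(T)$ and scalar-torsion gravity [17, 18].

The exclusion of exact de Sitter vacua with $\dot S\neq0$ does extend to all three slicings. Let the de Sitter radius be $1/\lambda$, so that $H^2+k/a^2=\lambda^2$. For $k\le0$, Equation (13) makes $S$ constant. For $k=1$, we have $\dot H=\alpha^2$ and $\dot\alpha=-H\alpha$. The difference of Equations (13) and (14), and the derivative of Equation (13), then give

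$$
(H+\check p\alpha)\dot S-\check p\alpha HS=0,\qquad(\lambda^2+\check p\alpha H)\dot S+\check p\alpha(\alpha^2-H^2)S=0. \tag{15}
$$

The determinant is $\check p\alpha^3(2H+\check p\alpha)$. It vanishes at only one instant, so $S\equiv0$.

This exclusion does not prevent an asymptotic approach to de Sitter spacetime. For $k=0$, Equations (11) and (12) read

$$
3Hy=\Lambda+\kappa\rho,\qquad2\dot y=-\kappa(\rho+P), \tag{16}
$$

with $y=(1+S)H$ in the local limit. Suppose, as in Ref. [10], that $\Lambda>0$, $1+S>0$ and $\dot S>0$, and let the universe expand forever with $\rho,P\ge0$. Then $y$ is positive and nonincreasing, and $(1+S)\Lambda\le3y^2$. Consequently $S$ is bounded, and both $S$ and $y$ converge. By Equation (16), $\rho$ converges and is integrable in time, so it tends to zero. Therefore *every such model approaches a de Sitter phase,* with $H^2\to\Lambda/[3(1+S_\infty)]$. An explicit dust solution of this kind, with $\Lambda=3\lambda^2$ and $q=e^{-6\lambda t}<1/2$, is

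$$
1+S=\frac{(1+q)^2}{1+4q},\qquad H=\lambda\,\frac{1+4q}{1+q},\qquad\kappa\rho=4\Lambda q. \tag{17}
$$

We now turn to the flat model of the full theory. We write $y=H+M$, where $M$ is the memory integral in Equation (9). Equation (16) shows that the flat equations of the local limit are exact in NLG, provided that $S=M/H$. The susceptibility is then a functional of the expansion history and has to be found together with it.

For the kernel we use the covariant prescription that Mashhoon applied to de Sitter spacetime in Equations (69)–(71) of Ref. [8]. If $x$ lies in the chronological future of $x'$, let $\xi^{\hat\alpha}$ be the tetrad components at $x'$ of the tangent to the geodesic that reaches $x$ in unit affine parameter. Then $\mathcal K(x,x')=\Psi(\xi)$, where $\Psi(\xi^0,|\boldsymbol\xi|)$ is the kernel of the theory in Minkowski spacetime. Otherwise $\mathcal K=0$. We assume that $\Psi$ and $\xi\cdot\partial\Psi$ are continuous inside the future cone and that

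$$
|\Psi|+|\xi\cdot\partial\Psi|\le\Psi_0\,e^{-\mu\xi^0} \tag{18}
$$

for some positive constants $\Psi_0$ and $\mu$. We put $\chi:=\int\Psi\,d^4\xi$; in NLG one has $-1<\chi<0$ [8]. A simple example is $\Psi=(\chi\nu^4/8\pi)\,e^{-\nu\xi^0}$ with $\nu>\mu$.

Let $H\ge0$ be continuous for $t>0$, but possibly unbounded as $t\to0$. Put $s=t-t'$ and $b(t'')=a(t')/a(t'')\le1$. A geodesic that leaves $x'$ with spatial momentum $u$ per unit mass has momentum $ub$ at later times. Its proper length $\tau$ and its displacement $r=a(t')|\mathbf x-\mathbf x'|$ satisfy

$$
\tau=\int_{t'}^t\frac{dt''}{(1+u^2b^2)^{1/2}},\quad
r=\int_{t'}^t\frac{ub^2\,dt''}{(1+u^2b^2)^{1/2}},\quad
r_u:=\frac{\partial r}{\partial u}=\int_{t'}^t\frac{b^2\,dt''}{(1+u^2b^2)^{3/2}}. \tag{19}
$$

As $u$ runs from $0$ to $\infty$, $r$ increases from $0$ to the light-cone radius $r_c=\int_{t'}^tb\,dt''\le s$. The connecting geodesic is thus unique. With $\gamma=(1+u^2)^{1/2}$, we have $\xi^0=\gamma\tau\ge s$ and $|\boldsymbol\xi|=u\tau$, so that

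$$
M(t)=\int_0^tF(t,t')H(t')\,dt',\qquad F(t,t')=4\pi\int_0^\infty\Psi(\gamma\tau,u\tau)\,r^2r_u\,du. \tag{20}
$$

Three properties of this nonlinear functional make the problem tractable.

The first is a bound that is independent of the expansion history. Equation (18) gives $|F|\le\frac{4\pi}3\Psi_0r_c^3e^{-\mu s}$. Moreover, $\partial r_c/\partial t'=H(t')r_c-1$, which means that $H(t')r_c^3=r_c^2+\partial_{t'}(r_c^3/3)$. When the last term is integrated by parts against $e^{-\mu s}$, its contribution is nonpositive, because $r_c$ vanishes at $t'=t$ and $e^{-\mu s}$ increases with $t'$. Hence

$$
\int_0^tH(t')\,r_c^3\,e^{-\mu s}dt'\le\int_0^ts^2e^{-\mu s}ds\le\min\left(\frac2{\mu^3},\frac{t^3}3\right), \tag{21}
$$

and therefore

$$
|M(t)|\le m:=\frac{8\pi\Psi_0}{3\mu^3},\qquad|M(t)|\le\frac{4\pi}9\Psi_0t^3. \tag{22}
$$

The same argument with $\mu/2$ in place of $\mu$ shows that the events with $\xi^0>L$ contribute at most $8m\,e^{-\mu L/2}$ to $|M|$. We call this the tail bound.

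The second property is a Lipschitz estimate. Join two nonnegative histories by $H_\theta=H+\theta(\tilde H-H)$, $0\le\theta\le1$. Then $|\partial_\theta\ln b|\le\varepsilon:=\int_{t'}^t|\tilde H-H|\,dt''$. Inspection of the integrands in Equation (19) shows that the logarithmic $\theta$-derivatives of $\tau$, $r$ and $r_u$ are bounded in magnitude by $\varepsilon$, $2\varepsilon$ and $2\varepsilon$, respectively. Equation (18) now implies

$$
|\partial_\theta F|\le8\pi\Psi_0\,r_c^3e^{-\mu s}\varepsilon,\qquad|\tilde F-F|\le8\pi\Psi_0\,s^3e^{-\mu s}\varepsilon. \tag{23}
$$

We differentiate $M$ with respect to $\theta$, and use Equation (21) together with $s^3e^{-\mu s}\le2/\mu^3$. The result is

$$
|\tilde M(t)-M(t)|\le7m\int_0^t|\tilde H-H|\,dt'. \tag{24}
$$

The third property emerges when $\xi$ is taken as the integration variable. At fixed $t$ and $u$, Equation (19) gives $-\partial\tau/\partial t'=\gamma^{-1}+H(t')u^2r_u>0$. The map $x'\mapsto\xi$ is thus one to one, and its range contains every $\xi$ in the cone with $\xi^0<t$. Comparing $\sqrt{-g}\,d^4x'=4\pi r^2r_u\,du\,dt'$ with $d^4\xi=4\pi\gamma^{-1}u^2\tau^3du\,d\tau$, we find

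$$
M(t)=\int\Psi(\xi)\,w\,H(t')\,d^4\xi,\qquad w=\frac{A^2}{B^{-1}+H(t')\,u^2\tau/\gamma}, \tag{25}
$$

where the integral extends over this range. Here, $A=r/(u\tau)$ and $B=\gamma^2r_u/\tau$ are the proper-time averages of $b^2$ and $\gamma^2b^2/(1+u^2b^2)$ along the geodesic. Both averaged quantities increase with $b$ and are at most unity.

In terms of proper time $\sigma$, we have $db/d\sigma=-Hb\,(1+u^2b^2)^{1/2}$ with $b(0)=1$. For constant $H=\lambda$, the solution is $b^{-1}=\cosh\lambda\sigma+\gamma\sinh\lambda\sigma$. The averages are then elementary: $A^{-1}=\lambda\tau(\coth\lambda\tau+\gamma)$ and $B^{-1}=\lambda\tau(\coth\lambda\tau+\gamma^{-1})$. The weight reduces to

$$
w_\lambda(\xi)=\left(\lambda\tau\coth\lambda\tau+\lambda\xi^0\right)^{-3},\qquad\tau^2=(\xi^0)^2-|\boldsymbol\xi|^2. \tag{26}
$$

If $0\le H\le h$ along the geodesic, then $b(\sigma)$ is at least as large as it is for $H=h$. Since $x\coth x\le1+x$, it follows that

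$$
1-6h\xi^0\le w_h\le w\le1. \tag{27}
$$

We can now solve the nonlocal equations. For $a=e^{\lambda t}$ with $-\infty<t<\infty$, the variable $\xi$ covers the whole cone and $M$ is constant. Equation (16) then yields the following result.

*For every integrable kernel and every $\Lambda>0$, NLG has an exact de Sitter vacuum solution. Its Hubble rate $\lambda$ is determined by*

$$
3\lambda^2\,[1+I(\lambda)]=\Lambda,\qquad I(\lambda)=\int\frac{\Psi(\xi)\,d^4\xi}{(\lambda\tau\coth\lambda\tau+\lambda\xi^0)^3}. \tag{28}
$$

Indeed, dominated convergence shows that $I$ is continuous, with $I(0^+)=\chi$ and $I(\infty)=0$. The left-hand side of the first equation therefore takes every positive value.

This agrees with the calculation in Ref. [8], where $\lambda^2=\Lambda/3$ was imposed from the outset and the condition $I=0$ was obtained. That calculation excludes only the GR value of the de Sitter radius. The analogous relation $3(1+S)\lambda^2=\Lambda$ of the local limit was noticed in Ref. [11] and set aside because it requires a constant $S$. We now see that the nonlocal theory itself produces this constant, namely $S=I(\lambda)$.

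The same kernel gives a closed solution with matter, if on the three-sphere we use the timelike geodesic of greatest length. For constant $a$, we have $H=v=0$, $\dot y=0$ and $\beta=(1+I_E)\alpha$. Equations (11) and (12) are then solved by *an Einstein static dust universe,*

$$
\Lambda=\frac{1+I_E}{a^2},\qquad\kappa\rho=2\Lambda,\qquad
I_E=\int_{|\boldsymbol\xi|<\pi a}\Psi(\xi)\,\frac{\sin^2(|\boldsymbol\xi|/a)}{(|\boldsymbol\xi|/a)^2}\,d^4\xi. \tag{29}
$$

Since $I_E\to\chi$ as $a\to\infty$, the density is positive for all large $a$ when $\chi>-1$.

Next, we construct an evolving flat universe. Let $\Lambda\ge0$ and $\rho+P=\zeta\rho$ with constant $\zeta>0$, so that $\zeta=1$ for dust and $\zeta=4/3$ for radiation. Equation (16) is equivalent to

$$
2\dot y=-\zeta\,(3Hy-\Lambda),\qquad H=y-M, \tag{30}
$$

with $\kappa\rho=3Hy-\Lambda$. By a solution we mean a continuous $H$ and a continuously differentiable $y$, which is the regularity that Equation (4) requires.

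*For every kernel obeying Equation (18), there is exactly one maximal expanding solution on an interval $0<t<T$ such that $H\to\infty$ as $t\to0$. Either $T=\infty$ or $H\to0$ as $t\to T$. At early times, $H=2/(3\zeta t)+O(t)$ and $S=O(t^4)$. If $\Psi\le0$, then $T=\infty$.*

To prove this, fix any $t_1>0$ and take a trial function $M$, continuous on $[0,t_1]$, with $|M|\le m$. The variable $Z=1/y$ must satisfy

$$
2\dot Z=\zeta\,(3-3MZ-\Lambda Z^2),\qquad Z(0)=0. \tag{31}
$$

The solution cannot return to zero and grows at most exponentially. Comparison with linear equations gives $c_1t\le Z\le c_2t$ on $[0,t_1]$, with positive constants independent of the trial function. For two trial functions, let $\Delta(t)$ be the maximum of $|\tilde M-M|$ on $[0,t]$. Gronwall's inequality gives $|\tilde Z-Z|\le c_3t^2\Delta(t)$. Hence the corresponding rates $H=1/Z-M$ satisfy $|\tilde H-H|\le c_4\Delta(t)$.

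Let $\Phi(M)$ be the memory integral (20) of the history $\max(H,0)$. By dominated convergence and Equation (22), it is again a trial function. Equation (24) implies

$$
|\Phi(\tilde M)-\Phi(M)|(t)\le7mc_4\int_0^t\Delta(t')\,dt'. \tag{32}
$$

The $n$th iterate of $\Phi$ therefore has Lipschitz constant at most $(7mc_4t_1)^n/n!$, and $\Phi$ has a unique fixed point. As $t_1$ is arbitrary, this fixed point is defined for all $t\ge0$. It solves Equations (20) and (30) up to the first zero of $H$. Conversely, by Equation (22), every expanding solution with $H\to\infty$ at $t=0$ has $Z(0)=0$ and is such a fixed point. The early behavior follows from Equation (31) and $M=O(t^3)$. Finally, if $\Psi\le0$, then $M\le0$ and $H\ge y>0$ at all times. This completes the proof.

The universe thus begins as it does in GR, and the susceptibility builds up from zero. To describe the late stage, let $F_0(s)=\int\Psi(s,|\boldsymbol\xi|)\,d^3\boldsymbol\xi$, which is $F$ for $H=0$. We suppose that $\chi>-1$ and that $F_0$ has a causal reciprocal $R$,

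$$
F_0+R+F_0*R=0,\qquad\int_0^\infty(1+s)\,|R(s)|\,ds<\infty, \tag{33}
$$

where $*$ denotes convolution in time. Reciprocity is a standard assumption of linearized NLG [4, 8]. It follows from the Neumann series whenever $\int|\Psi|\,d^4\xi<1$. We then have the following nonlocal counterpart, for flat isotropic models, of the cosmic no-hair property of GR [19]. No assumption is made about the sign of the kernel.

*There is a constant $h_*>0$, depending only on the kernel and $\zeta$, with the following property. Let $\Lambda>0$ and let $0<\lambda\le h_*$ solve Equation (28). Then every solution that expands forever with $\limsup H\le h_*$ satisfies $H\to\lambda$, $S\to I(\lambda)$ and $\rho\to0$.*

For the proof, write $\|f\|=\limsup_{t\to\infty}|f|$. All implied constants below depend only on the kernel and $\zeta$. Let $y_\lambda=[1+I(\lambda)]\lambda$, which is positive and $O(h_*)$. Put $\delta H=H-\lambda$ and $\delta y=y-y_\lambda$ for $t\ge1$, and set both to zero earlier. These functions are bounded. If $F_\lambda$ denotes $F$ for de Sitter spacetime, the tail bound gives

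$$
M-\lambda I=F_0*\delta H+\int_1^t(F-F_0)\,\delta H\,dt'+\lambda\int_1^t(F-F_\lambda)\,dt'+o(1). \tag{34}
$$

Applying Equation (23) to the two integrals, we obtain

$$
\delta y=\delta H+F_0*\delta H+f,\qquad\|f\|=O(h_*)\,\|\delta H\|. \tag{35}
$$

By Equation (33), this is inverted as $\delta H=(\delta y-f)+R*(\delta y-f)$. For small $h_*$, it follows that $\|\delta H\|=O(1)\|\delta y\|$. On the other hand, Equation (30) reads exactly

$$
2\,\delta\dot y=-3\zeta\,(H\,\delta y+y_\lambda\,\delta H), \tag{36}
$$

so that $\|\delta\dot y\|=O(h_*)\|\delta y\|$. Since $R$ has a finite first moment, replacing $\delta y(t-s)$ by $\delta y(t)$ in $R*\delta y$ introduces an error of this same order. Using $1+\int R\,ds=(1+\chi)^{-1}$, we find

$$
\delta H=\frac{\delta y}{1+\chi}+f_1,\qquad\|f_1\|=O(h_*)\,\|\delta y\|. \tag{37}
$$

Equation (36) now becomes

$$
2\,\delta\dot y=-3\zeta\left[\left(H+\frac{y_\lambda}{1+\chi}\right)\delta y+y_\lambda f_1\right]. \tag{38}
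$$

Because $H\ge0$, integration gives $\|\delta y\|\le(1+\chi)\|f_1\|=O(h_*)\|\delta y\|$. For sufficiently small $h_*$, this forces $\|\delta y\|=\|\delta H\|=0$, which proves the assertion.

For nonpositive kernels, the assumption about the late-time value of $H$ can be removed, and the whole history is under control.

*Let $\Psi\le0$ and $\chi>-1$. If $0<\Lambda\le3(1+\chi)^2h_*^2$, the big-bang solution tends to the de Sitter solution (28). If $\Lambda=0$, then $S\to\chi$ and $tH\to2/(3\zeta)$.*

To see this, let $J=[t-\sqrt t,\,t]$. Equations (25) and (27) and the tail bound imply, for $t>1$,

$$
H(t)\le y(t)+|\chi|\max_JH+8m\,e^{-\mu\sqrt t/2}. \tag{39}
$$

Since $H\ge y$, we have $2\dot y\le-\zeta(3y^2-\Lambda)$ and hence $\|y\|\le(\Lambda/3)^{1/2}$. Moreover, $\|H\|$ is finite, because $H\le y+m$. Equation (39) then gives $\|H\|\le(\Lambda/3)^{1/2}/(1+\chi)$. Any root $\lambda$ of Equation (28) obeys the same bound, since $I\ge\chi$. The case $\Lambda>0$ thus follows from the preceding result.

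For $\Lambda=0$, Equation (31) gives $y\le2/(3\zeta t)$. Multiplying Equation (39) by $t$ and using $|\chi|<1$, we see that $tH$ is bounded at late times. As $\dot Z/Z=3\zeta H/2$, the function $Z$ grows at most like a power of $t$, and $Z(t)/Z(t')\to1$ uniformly for $t'\in J$. By Equation (27), $w\to1$ uniformly for $\xi^0\le\sqrt t$. The quantity $Q:=ZH=1+Z|M|$ therefore satisfies

$$
1+[\,|\chi|+o(1)]\min_JQ\;\le\;Q(t)\;\le\;1+[\,|\chi|+o(1)]\max_JQ+o(1). \tag{40}
$$

It follows that $Q$ is bounded and that its upper and lower limits both equal $(1+\chi)^{-1}$. Since $Q=(1+S)^{-1}$ and $\dot Z=3\zeta Q/2$, we conclude that $S\to\chi$ and $tH=tQ/Z\to2/(3\zeta)$. For these kernels, memory strengthens gravity by the factor $(1+\chi)^{-1}$, but it cannot sustain accelerated expansion in a universe of dust or radiation.

Finally, we estimate how much $S$ can vary, for any matter content and either sign of the kernel. Suppose that $H$ is continuously differentiable on $[t-L,t]$, where $0<L<t$. For $\xi^0\le L$, we have $|H(t')-H(t)|\le\xi^0\max|\dot H|$. Equations (25) and (27) and the tail bound then yield

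$$
|S-\chi|\le\left(6\max H+\frac{\max|\dot H|}H\right)\int\xi^0|\Psi|\,d^4\xi+8m\left(\frac1H+\frac6\mu\right)e^{-\mu L/2}, \tag{41}
$$

with the maxima taken over $[t-L,t]$. The term in $6/\mu$ bounds the part of $\chi$ with $\xi^0>L$.

Define the range of the kernel by $\ell=(1+\chi)^{-1}\int\xi^0|\Psi|\,d^4\xi$, and suppose that the exponential term is negligible for some $L\ll H^{-1}$. At redshifts below unity, $H^{-1}>2$ Gpc and $|\dot H|<2H^2$. The fractional change of $1+S$ over this period is then at most about $8\ell/(1\ \mathrm{Gpc})$. For $\ell=100$ kpc, it is below $10^{-3}$. Within this class of kernels, the dip fitted in Ref. [14] would require $\ell\gtrsim3$ Mpc.

The scope of these results should be kept in mind. The attractor statements concern flat isotropic models and do not address inhomogeneous perturbations. Matter is not separately conserved in NLG, and for $\Lambda>0$ our construction guarantees the positivity of the total density $\rho+\Lambda/\kappa$, but it does not fix the sign of the decaying remainder $\rho$. We have also not verified Equation (18) for the kernels fitted to rotation curves, which are defined implicitly through their reciprocals. The solutions (28) and (29) require only integrability.

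In summary, the cosmological equations of NLG can be treated without linearization and without the local limit. The theory admits spatial curvature, has an exact de Sitter vacuum, and possesses solutions that evolve from a big bang to that vacuum. The flat equations of Ref. [10] hold exactly in the nonlocal theory, with a susceptibility that is fixed by the kernel. Nonlocality is therefore compatible with a cosmological constant. For the kernels considered here, it can account for percent-level evolution of dark energy at low redshift only if gravitational memory extends well beyond galactic scales.

---

[1] N. Aghanim et al. [Planck], "Planck 2018 results. VI. Cosmological parameters", Astron. Astrophys. **641**, A6 (2020).

[2] DESI Collaboration, "DESI DR2 Results II: Measurements of Baryon Acoustic Oscillations and Cosmological Constraints", arXiv:2503.14738.

[3] F. W. Hehl and B. Mashhoon, Phys. Lett. B **673**, 279 (2009); Phys. Rev. D **79**, 064028 (2009).

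[4] B. Mashhoon, *Nonlocal Gravity* (Oxford University Press, Oxford, 2017).

[5] S. Rahvar and B. Mashhoon, Phys. Rev. D **89**, 104011 (2014).

[6] D. Bini and B. Mashhoon, "Nonlocal gravity: Conformally flat spacetimes", arXiv:1603.09477.

[7] D. Puetzfeld, Y. N. Obukhov and F. W. Hehl, "Constitutive law of nonlocal gravity", Phys. Rev. D **99**, 104013 (2019).

[8] B. Mashhoon, "Nonlocal Gravity: Fundamental Tetrads and Constitutive Relations", Symmetry **14**, 2116 (2022), arXiv:2209.05817.

[9] J. Tabatabaei, S. Baghram and B. Mashhoon, "Local Limit of Nonlocal Gravity: A Teleparallel Extension of General Relativity", arXiv:2212.05536.

[10] J. Tabatabaei, A. Banihashemi, S. Baghram and B. Mashhoon, "Dynamic Dark Energy from the Local Limit of Nonlocal Gravity", arXiv:2305.07630.

[11] J. Tabatabaei, A. Banihashemi, S. Baghram and B. Mashhoon, "Anisotropic Cosmology in the Local Limit of Nonlocal Gravity", arXiv:2308.08281.

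[12] "Local Limit of Nonlocal Gravity: Cosmological Perturbations", arXiv:2311.07749.

[13] "Gödel's Universe and the Local Limit of Nonlocal Gravity", arXiv:2504.14537; "Schwarzschild Spacetime and the Local Limit of Nonlocal Gravity", arXiv:2509.20089.

[14] A. Hemmatian, Y. Mohammadi, J. Tabatabaei and S. Baghram, "Gravitational-Susceptibility Dip Behind DESI's results: Addressing the Phantom Crossing by Local limit of Nonlocal Gravity", arXiv:2609.26517.

[15] M. Hohmann, "Complete classification of cosmological teleparallel geometries", arXiv:2008.12186.

[16] M. Hohmann, L. Järv, M. Krššák and C. Pfeifer, "Modified teleparallel theories of gravity in symmetric spacetimes", Phys. Rev. D **100**, 084002 (2019).

[17] R. Ferraro and F. Fiorini, Phys. Lett. B **702**, 75 (2011); N. Tamanini and C. G. Böhmer, Phys. Rev. D **86**, 044009 (2012).

[18] M. Hohmann, L. Järv and U. Ualikhanova, "Covariant formulation of scalar-torsion gravity", Phys. Rev. D **97**, 104011 (2018), arXiv:1801.05786.

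[19] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).
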